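\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\D}{\mathbf D}
\newcommand{\h}{\mathbf H}
\newcommand{\Z}{\mathbf Z}
\newcommand{\p}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\bO}{\mathbf O}
\newcommand{\CL}{\mathcal L}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CN}{\mathcal N}
\newcommand{\Fd}{\mathfrak d_\epsilon}
\newcommand{\med}{\mathfrak m_\epsilon}
\newcommand{\ac}{\mathbf a_\epsilon}
\newcommand{\cs}{c_{\mathrm s}}
\newcommand{\dpath}{d_{\mathrm{path}}}
\newcommand{\dbl}{\theta_{\mathrm{dbl}}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

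\title[A short proof of tightness for CLE metrics]{A short proof of tightness for approximate metrics on non-simple conformal loop ensemble gaskets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ambrosio, Miller, and Yuan proved that good approximations to the geodesic and resistance metrics on the CLE$_{\kappa'}$ gasket, $\kappa'\in(4,8)$, are tight once they are divided by a median crossing distance. We give a shorter proof, for the same schemes and the same normalization. It rests on one induction over scales: a very large distance in a ball forces either an exceptionally large distance in one smaller ball, or large distances in two smaller balls which are far apart. The proof uses no bubble crossing estimate, no bottleneck bound, no value of an arm exponent, and no parallel law.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

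\subsection{Overview}

The conformal loop ensemble CLE$_{\kappa'}$ \cite{She} is a conformally invariant random family of non-crossing loops. For $\kappa'\in(4,8)$ the loops touch themselves and one another, and the points they do not surround form a fractal called the gasket. For $\kappa'=6$ it is the scaling limit of a critical percolation cluster.

The geodesic and resistance metrics on the gasket are built by approximation. The first step of the construction is the tightness theorem of Ambrosio, Miller, and Yuan \cite{AMY}, which covers an axiomatic class of approximation schemes. The aim of this article is to give a simpler proof of that theorem.

\subsection{Approximate CLE metrics}\label{se:setup}

We recall the setting of \cite{AMY}. Fix $\kappa'\in(4,8)$ and put $\kappa=16/\kappa'$. Let $\Gamma_\D$ be a nested CLE$_{\kappa'}$ in the unit disc $\D$. A \emph{strand} is an unoriented subarc of a loop, and a path is \emph{admissible} if it crosses no loop. Let $\dpath^U(x,y)$ be the infimum of the Euclidean diameters of admissible paths from $x$ to $y$ in $U$. We omit $U$ when there is no constraint. The classes of points joined by admissible paths, completed with respect to $\dpath$, are the \emph{clusters}.

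Let $\CL$ be the outermost loop surrounding $0$ and let $D$ be the set it surrounds. Let $\Gamma$ consist of $\CL$ and the next generation of loops in $D$, and let $\Upsilon$ be the cluster between them. A \emph{region} is a union $V$ of components of $D\setminus(\CL_1\cup\dots\cup\CL_n)$ lying outside the $\CL_i$, for some $\CL_i\in\Gamma\setminus\{\CL\}$, whose completion $\ol V$ is simply connected. Regions of other clusters are defined in the same way.

An \emph{approximate CLE metric} at scale $\epsilon$ assigns to each region $V$ a random symmetric function $\Fd^V\colon(\ol V\cap\Upsilon)^2\to[0,\infty]$ satisfying the triangle inequality. We take these functions to be conditionally independent of $\Gamma_\D$ given $\Gamma$. We use the following axioms of \cite[Section~1.2]{AMY}, in which $\cs\ge0$ is a constant.

\smallskip\noindent\textbf{Markov property and translation invariance.} Let $U$ be open and simply connected. Let $U^*$ be what is left of $U\cap D$ after removing the loops of $\Gamma\setminus\{\CL\}$ that leave $U$, together with their interiors. Given $\Gamma$ and the metrics of the regions in the complement of $\ol U$, the law of $(\Fd^V)_{\ol V\subseteq U}$ is a kernel depending only on $U^*$ and the loops in it. These kernels commute with translations.

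\smallskip\noindent\textbf{Compatibility.} Let $V\subseteq V'$. Suppose that each $u\in V'\setminus V$ is separated from $x,y$ in $\ol{V'}\cap\Upsilon$ by some $z\in\ol V$ with $\dpath^{\ol{V'}}(z,V'\setminus V)\ge\cs\epsilon$. Then $\Fd^V(x,y)=\Fd^{V'}(x,y)$.

\smallskip\noindent\textbf{Monotonicity.} Let $V\subseteq V'$, and suppose that one of the following holds.
\begin{enumerate}[(i)]
\item Each $u\in V'\setminus V$ is separated from $x,y$ in $\ol{V'}\cap\Upsilon$ by one point of $\ol V$.
\item The set $V'\setminus V$ is separated from $x,y$ by points of $\ol V$ at mutual distances at least $\cs\epsilon$, none of which lies on a simple admissible path from $x$ to $y$ in $\ol V$.
\end{enumerate}
Then $\Fd^{V'}(x_1,y_1)\le\Fd^V(x,y)$ for some $x_1,y_1$ within $\dpath^{\ol V}$-distance $\epsilon$ of $x,y$, respectively.

\smallskip\noindent\textbf{Series law.} Suppose that, in $\ol V\cap\Upsilon$, the point $z_1$ separates $x$ from $y,z_2$ and the point $z_2$ separates $y$ from $x,z_1$. If the components of $x$ and of $y$ in $\ol V\cap\Upsilon\setminus\{z_1,z_2\}$ are at Euclidean distance at least $\cs\epsilon$, then $\Fd^V(x,y)\ge\Fd^V(x,z_1)+\Fd^V(z_2,y)$.

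\smallskip
The normalization is that of \cite[Section~3.1]{AMY}. Put
\[
\chi=\frac2{\sqrt\kappa}-\frac{\sqrt\kappa}2,\qquad \dbl=\frac{\pi(\kappa-2)}{2-\kappa/2},\qquad \theta_1=-\frac\pi2,\qquad \theta_2=\theta_1-\dbl .
\]
Take a Gaussian free field on the half-plane $\h$ with boundary values $-\pi/\sqrt\kappa-\theta_1\chi$ on the negative axis and $\pi/\sqrt\kappa-\theta_2\chi$ on the positive axis. Transport it to $(\D,-i,i)$, and let $\eta_1,\eta_2$ be its flow lines of angles $\theta_1,\theta_2$. They are the facing boundaries of two counterflow lines $\eta_1',\eta_2'$ from $i$ to $-i$. Fill the components between $\eta_1'$ and $\eta_2'$ with independent CLEs. For $x,y\in\eta_1\cap\eta_2$, let $U_{x,y}$ be the region between $\eta_1$ and $\eta_2$ from $x$ to $y$. By definition, the metrics in these regions are sampled from the kernels above, and they obey the same axioms. Then $\med$ is the median of
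\begin{equation}\label{eq:median}
\sup\Fd^{U_{x',y'}}(x,y)\quad\text{conditionally on}\quad\eta_1\cap\eta_2\cap B(0,1/2)\neq\emptyset .
\end{equation}
The supremum is over $x',x,y,y'\in\eta_1\cap\eta_2$, in this order, such that $U_{x,y}\subseteq B(0,3/4)$ and the path distances in $\ol U_{x',y'}$ from $x$ to $x'$ and from $y$ to $y'$ are at least $\cs\epsilon$.

A family of approximate CLE metrics with the same $\cs$ is a \emph{good approximation scheme} if there are $\ac>0$ and $a_0>0$ such that $\ac=o(\epsilon^{a_0}\med)$ and, for each $\sigma>0$, with probability tending to $1$ as $\epsilon\to0$,
\begin{equation}\label{eq:micro}
\Fd^V(x,y)\le\ac\quad\text{for all $V,x,y$ with }\dpath^{\ol V}(x,y)<\epsilon,\ \ \dpath(x,\Upsilon\setminus\ol V)\ge\sigma .
\end{equation}

\subsection{Main result}

As in \cite{AMY}, we restrict $\Fd^V$ to subsets at positive distance from $\Upsilon\setminus\ol V$, equipped with their internal path metric. That is, we take $K\subseteq U\subseteq\ol V\cap\Upsilon$ such that $\dpath(U,\Upsilon\setminus\ol V)>0$ and $(K,\dpath^U)$ is a compact metric space. The choice $V=D$, $K=U=\Upsilon$ is allowed.

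Two compact spaces carrying functions are close in the \emph{Gromov--Hausdorff-function} (GHf) topology if they embed isometrically in a common space so that the graphs of the functions are close in Hausdorff distance. Since $\Fd^V$ need not be continuous, tightness is meant asymptotically: for each $q>0$ there is a compact set, consisting of spaces with continuous functions, each of whose neighborhoods has probability at least $1-q$ for small $\epsilon$. This gives weak subsequential limits along every sequence $\epsilon_n\to0$.

\begin{theorem}[Ambrosio--Miller--Yuan]\label{th:main}
Consider a good approximation scheme.
\begin{enumerate}[(a)]
\item For all $\sigma,q>0$ there is $s>0$ such that the following holds with probability at least $1-q$ for every small $\epsilon$. For all regions $V$ and all $x,y$ with $\dpath(x,\Upsilon\setminus\ol V)\ge\sigma$ and $\dpath(x,y)<s$, we have $\Fd^V(x,y)\le q\,\med$.
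\item Let $V,U,K$ be as above, chosen according to any law given $\Gamma$. Then the laws of $(K^2,\dpath^U,\med^{-1}\Fd^V)$ are tight in the GHf topology as $\epsilon\to0$.
\end{enumerate}
\end{theorem}

The topology of \cite{AMY} also records the embedding of $K$ in the plane and its finite separating sets. These do not depend on $\epsilon$, so they may be added in (b). The further results of \cite{AMY} on properties of the limits are not our subject.

\subsection{Relationship with other work}

The proof in \cite{AMY} starts from a polynomial tail bound for the distance across $U_{x,y}$. It then raises the exponent repeatedly by showing that the two sides of each component of $U_{x,y}$ offer almost independent routes. This requires detecting loops by flow lines, counting bottlenecks of SLE, and several arm exponents. The bound is afterwards carried from SLE boundaries to the whole gasket. For critical percolation, \cite{DMMY} also passes from polynomial to superpolynomial tails. The simple CLE case is treated in \cite{Mil}, and the limits for $\kappa'\in(4,8)$ are identified in \cite{MYa,MYb}.

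We keep two ideas from \cite{AMY}. The first is that the series law makes typical distances at scale $r$ polynomially smaller than $\med$. The second is that rewiring loops at finitely many points turns a piece of gasket into a region between two strands. We need the first only with an unspecified exponent, and the second only qualitatively. Like \cite{AMY}, we rely on the resampling theory of \cite{AMYm}, which does not involve metrics. The results we take from it are stated in Section~\ref{se:cle}. No estimate of \cite{AMY} is used.

The alternative ``one very large term or two large terms'' is the idea behind the Hoffmann-J{\o}rgensen inequality \cite{HJ}. Our contribution is to apply it across scales to local diameters of the gasket, which removes the need to compare different routes.

\subsection{Proof strategy and outline}

Let $X_r$ be the largest distance between two points joined within a given ball of radius $r$, in units of $\med$. We prove by induction on $r$, starting near $\epsilon$, that $\p[X_r>\lambda Ar^\zeta]\le\lambda^{-p}$.

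For bounded $\lambda$ we only need $X_r$ to be $O(r^\zeta)$ with a fixed high probability. Up to errors from smaller scales, $X_r$ is at most a finite sum of distances across regions like $U_{x,y}$, and the series law bounds each of these.

For large $\lambda$ we bound $X_r$ by a sum over balls of radius $\delta r$, where $\delta$ is a negative power of $\lambda$. A single term is unlikely to be responsible for a large sum, since the gain $\delta^{p\zeta/2}$ beats the number $\delta^{-2}$ of terms. Otherwise two distant terms are large, and the probability is nearly squared.

Section~\ref{se:prelim} collects facts about CLE. Section~\ref{se:apriori} contains the estimate for bounded $\lambda$, and Section~\ref{se:induction} the induction. Theorem~\ref{th:main} is proved in Section~\ref{se:tight}.

\subsection*{Notation}
We write $A(z,r,r')=B(z,r')\setminus\ol{B(z,r)}$. A dyadic scale is an integer power of $2$. The letters $c,C$ denote positive constants which may change from line to line and never depend on $\epsilon$.

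\section{Preliminaries}\label{se:prelim}

Nothing in this section concerns the metrics. We list the results that we quote, derive some consequences, and then describe the pair $(\eta_1',\eta_2')$.

\subsection{SLE and CLE}\label{se:cle}

Chordal SLE$_{\kappa'}$ is reversible \cite{IG3}, swallows every compact set, and hits the boundary in a set without isolated points. Its left boundary is an SLE$_\kappa(\kappa-4;\kappa/2-2)$ which does not touch the open right boundary arc \cite{IG1}. In a Jordan domain, SLE$_{\kappa'}$ follows any given simple chord to any given accuracy with positive probability; see \cite{TY} and \cite[Lemmas~2.3 and~2.5]{MW}.

Let $\Lambda$ be a nested CLE$_{\kappa'}$ in $\D$. Its loops are continuous, and only finitely many exceed any given diameter \cite{IG4}. Results of \cite{AMYm} are numbered below as they are quoted in \cite{AMY}.

\begin{enumerate}[(F1)]
\item \emph{Domain Markov property} (\cite[Lemma~3.2]{GMQ}, applied to each generation). Given the loops not contained in a disc $U$, the other loops form independent nested CLEs in the components of what is left of $U\cap\D$.

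\item \emph{Partial exploration} \cite[Theorems~1.3, 1.6, and~1.11]{AMYm}. For discs $U\Subset U'$, reveal the maximal strands which avoid $U$ and meet the complement of $U'$. The unexplored component containing $U$ lies in $U'$. In it, finitely many \emph{chords} join the loose ends in pairs, and every planar pairing has positive conditional probability. Given the pairing and all the other chords, each chord is an SLE$_{\kappa'}$ in its complementary component. This property determines the joint law of the chords. Given the chords, the remaining loops are independent nested CLEs.
\end{enumerate}

For a simply connected domain with four marked prime ends $\bO=(O;a_1,a_2,b_2,b_1)$, let $\p_\bO$ be this law for two chords joining $a_j$ to $b_j$, $j=1,2$. It is conformally invariant. We write $\bO_n\to\bO$ if suitable uniformizing maps from $\D$ converge locally uniformly and the preimages of the marked points converge.

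\begin{enumerate}[(F1)]
\setcounter{enumi}{2}
\item \emph{Continuity} \cite[Proposition~6.3]{AMYm}. Let $\bO_n\to\bO$ and let $K\subseteq O$ be compact. Then $\p_{\bO_n}$ and $\p_\bO$ can be coupled so that, with probability tending to $1$, the strands near $K$ agree and are connected in the same way to each other and to the marked points.

\item \emph{Finite cuts} \cite[Lemma~5.14]{AMYm}. Let $U\Subset U'\Subset\D$ be discs. Almost surely, in each cluster, finitely many points separate $U$ from $\partial U'$.

\item \emph{Few crossings} \cite[Lemma~4.4]{AMYm}. For each $b$ there are $n,C$ such that, for $\delta,r\in(0,1)$, the loops cross $A(0,\delta r,r)$ more than $n$ times with probability at most $C\delta^b$.

\item \emph{Breaking crossings} \cite[Lemma~5.9]{AMYm}. Let $A_j=A(0,2^{-j},2^{-j+1})$. For each $b$ there are $c,C$ and nested CLEs $\Lambda_j$, with the same strands as $\Lambda$ outside $A_j$, such that the following holds for all $j_0\ge0$ and $k\ge1$. With probability at least $1-Ce^{-bk}$, some $j\in(j_0,j_0+k]$ satisfies
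\[
\p[\text{no loop of $\Lambda_j$ crosses }A_j\mid\Lambda]\ge c .
\]
\end{enumerate}

\subsection{Gates and pieces}

\begin{lemma}\label{le:behind}
Almost surely the following holds. Let $w\in\D$ be an interior point of a simple admissible path $\gamma$. If a strand through $w$ has $\gamma$ on one side, then no strand passes through $w$ on its other side.
\end{lemma}

\begin{proof}
Suppose that $\ell$ has $\gamma$ on its left and a second strand through $w$ on its right. We may assume that no strand lies between $\gamma$ and $\ell$. Choose rational discs $U\Subset U'$ around $w$ such that $\gamma$ and both strands leave $U'$ in both directions. The two strands then pass through $w$ on different chords of the exploration (F2).

Given the other chords, the chord $\eta$ corresponding to $\ell$ is an SLE$_{\kappa'}$ which touches its right boundary arc at $w$. So $w$ is not on the left boundary of $\eta$. It is therefore visited during an excursion of $\eta$ from its left boundary. This excursion starts and ends at one point $v\ne w$, which separates its left side from the left boundary arc. Hence $\gamma$ passes through $v$ both before and after $w$, a contradiction.
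\end{proof}

In particular, only one point of the cluster of $\gamma$ projects to $w$. A second one would be bounded by a strand of the excluded kind.

A \emph{gate} of a cluster is a point where two strands meet with the cluster between them, and at which meeting points of these strands accumulate from both directions. To \emph{switch} a gate is to change the loops in a small disc around it so that the four strands leaving the disc are paired in the other way. This cuts the cluster at the gate.

\begin{lemma}\label{le:gates}
The points in \textup{(F4)} can be taken to be gates. Moreover, $\Lambda$ can be coupled with a nested CLE $\wt\Lambda$ so that almost surely the following holds. For every finite set of gates and every $s>0$, with positive conditional probability given $\Lambda$, the ensemble $\wt\Lambda$ is obtained by switching these gates in discs of radius less than $s$.
\end{lemma}

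\begin{proof}
At a point of a minimal cut, two strands meet with the cluster between them, since otherwise a path could go around the point. By (F2), one of the strands is locally an SLE$_{\kappa'}$ hitting the boundary formed by the other. Their meeting points therefore form a perfect set, in which gates are dense. We move the point to a nearby gate.

By Lemma~\ref{le:behind}, only two strands pass through a gate. So there are arbitrarily small rational discs $U\Subset U'$ around it for which (F2) leaves exactly two chords. Choose a finite list of disjoint pairs of rational discs independently of $\Lambda$, giving each list positive probability. Resample the unexplored part in each pair in turn. This preserves the law of $\Lambda$, and each pairing has positive probability.
\end{proof}

Let $\Xi$ be a cluster. Call two points of $\Xi\cap\ol{B(z,r)}$ equivalent if an admissible path in $B(z,2r)$ joins them. The classes are the \emph{pieces} of $B(z,r)$. If there are several, each is joined to $\partial B(z,2r)$. Two such paths from different pieces are separated in $A(z,r,2r)$ by crossings of loops, for otherwise we could connect them by going around the strands that do not cross. So the number of pieces is at most
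\[
M(z,r)=1+\#\{\text{crossings of $A(z,r,2r)$ by loops}\}.
\]
Cover $\partial B(z,3r/2)$ by $O(n)$ discs of radius $r/n$ and apply (F5) around each of them, using conformal invariance and Koebe's theorems. For a nested CLE in any simply connected domain containing $B(z,2r)$, this gives
\begin{equation}\label{eq:pieces}
\p[M(z,r)>n]\le C_b\,n^{-b}\qquad\text{for every }b .
\end{equation}
If a path in $\Xi$ is covered by discs $B(z_i,r)$, then its endpoints are joined by a sequence of pieces of these discs in which consecutive pieces intersect. A shortest such sequence uses each piece at most once.

\subsection{The fused pair}

In the setting of \eqref{eq:median}, let $\xi_1,\xi_2$ be the flow lines of angles $\theta_1+\pi+\dbl$ and $\theta_2-\pi-\dbl$. They are defined because their outer force points have weight $-\kappa/2>-2$. Since $\pi+\dbl=\pi\kappa/(4-\kappa)$ is the critical angle, they touch $\eta_1\cup\eta_2$ only at $\pm i$ \cite{IG1}. Given $\xi_1,\xi_2$, the curves $\eta_1',\eta_2'$ are counterflow lines in the Jordan domain between them. Their conditional law is the conformal image of a fixed scale invariant law on pairs of curves in $\h$ from $0$ to $\infty$. We call a sample from this law, with independent CLEs in the complementary components, a \emph{fused pair}.

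The two curves visit their common points in the same order. The \emph{hull} at a common point is the filling of the two curves stopped there.

\begin{lemma}\label{le:fused}
A fused pair has the following properties.
\begin{enumerate}[(a)]
\item Given either curve, the other is an SLE$_{\kappa'}$ in the component on its side.
\item Stop at the first common point in a given closed set, or at the first one whose hull has half-plane capacity at least $u$. Given the past, the continuation is a fused pair in the remaining domain.
\item In the second case the capacity reached has the law of $uT$, where $\E[T^\alpha]<\infty$ for some $\alpha\in(0,1)$ depending only on $\kappa'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Map the domain between $\xi_1$ and $\eta_2$ to $\h$, sending $-i,i$ to $0,\infty$. The boundary values of the field become $\mp(3\kappa/4-2)\pi/\sqrt\kappa=\mp(\pi/\sqrt{\kappa'}-\pi\chi)$ on the negative and positive axes. For these values the counterflow line from $\infty$ has no force points \cite{IG1}. The other curve is symmetric, which proves (a).

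For (b), let $W$ be open. Whether the stopped curves avoid $W$ can be read from the curves run until they hit $W$, and hence from the field off $W$. So the stopped curves form a local set \cite[Lemma~3.9]{SS}. The remaining domain is bounded by the old boundary and the outer sides of the two curves. As there are no outer force points, each outer side carries the same boundary data as the adjacent boundary arc. Thus the remaining field is a conformal copy of the original one, and the continuations are its counterflow lines \cite{IG1}.

The capacities of the hulls, together with $0$, form a closed unbounded set. It is scale invariant, and regenerative by (b). Such a set is either $[0,\infty)$ or the closed range of a stable subordinator \cite[Chapters~2 and~3]{Ber}. Its first point after $1$ therefore has a polynomial tail.
\end{proof}

\section{A priori estimate}\label{se:apriori}

In this section we reduce distances in the gasket to finitely many distances across regions like $U_{x,y}$. We then compare each of those with $\med$.

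\subsection{Necklaces and links}

A \emph{necklace} $N=(V;x',x,y,y')$ in a cluster consists of a region $V$ and four points. The region is the union of the components, called beads, between two non-crossing simple admissible arcs from $x'$ to $y'$. We require that $V$ begins and ends with a bead, that both arcs extend beyond $x'$ and $y'$ as simple admissible paths, and that $x,y$ are gates lying on both arcs. There are only countably many such regions. The \emph{length} of $N$ is $\Fd^V(x,y)$. A necklace \emph{of a pair of curves} is one in the cluster between the curves, with one arc on each curve.

The \emph{germ} of $N$ is $N$ together with its cluster and the bounding strands in an arbitrarily small $\dpath$-neighborhood of $\ol V$. By Lemma~\ref{le:behind}, the rest of the cluster is at positive Euclidean distance from $\ol V$. Apply the Markov property to the filled union of the dyadic squares of side $2^{-k}$ meeting $\ol V$, and take the upper limit as $k\to\infty$. This gives a measurable function $\pi_t$ on germs, depending on $\epsilon$ and invariant under dyadic translations, such that
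\begin{equation}\label{eq:pi}
\p[\text{length of }N>t\mid\text{all loops and curves}]=\pi_t(N).
\end{equation}
This holds for necklaces in $\Upsilon$ and for necklaces of $(\eta_1',\eta_2')$.

A \emph{link} in a cluster $\Xi$ is a necklace together with a region $\wh V\supseteq V$ and a finite set $Z$ in the completion of $\wh V$. We call this completion the \emph{casing}, and we require the following.
\begin{enumerate}[(L1)]
\item Each point of $\wh V\setminus V$ is separated from $x,y$ in the casing by one point of $\ol V$.
\item The set $Z$ separates the casing from the rest of $\Xi$. No point of $Z$ is an interior point of a simple admissible path in the casing.
\end{enumerate}
These conditions match the two cases of the monotonicity axiom. The link \emph{joins} $x$ to $y$. Its \emph{spacing} is the least distance between two of the points $x',x,y,y'$ and the points of $Z$.

\begin{lemma}\label{le:skeleton}
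Let $s\in(0,1/10)$. Almost surely $\Lambda$ has a finite family $\CN_s$ of links with positive spacing such that the following hold.
\begin{enumerate}[(a)]
\item Let $\gamma$ be an admissible path in $B(0,1/4)$. Its endpoints can be moved, along admissible paths of diameter at most $s$, to two points joined by a possibly empty chain of distinct links of $\CN_s$. The casings of these links lie in the $s$-neighborhood of $\gamma$.
\item For each $N\in\CN_s$ there are rational discs $U\Subset U'\subseteq B(0,1/2)$, with $\diam U'\le s$ and with the casing inside $U$, and finitely many gates off $\ol V$, with the following property. After these gates are switched in small enough discs, $N$ is a necklace of two distinct chords of the exploration \textup{(F2)}, and no other chord meets $\ol V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $u=s/100$. Only the finitely many clusters of diameter larger than $u$ matter. By Lemma~\ref{le:gates} we can cut each of them at finitely many gates into \emph{cells}, so that the cells meeting $B(0,1/4)$ have diameter at most $u$. In each of these cells, undo the cuts which have the cell on both sides, and then the cuts enclosed by a circuit in the cell. This does not increase the diameters. Each such cell is now the part of the cluster in a region. The outer boundary of that region consists of strands running between consecutive gates.

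Let $x\ne y$ be gates of a cell. Extend the cell through $x$ and through $y$, by less than $u$, up to further gates $x'',y''$ of the same pairs of strands. Let $\wh V$ be the resulting region. Let $Z$ consist of $x''$, $y''$, and the other gates of the cell. Each point of $Z$ is cut off from the rest of the casing by single points arbitrarily close to it, so (L2) holds. Choose a bead between $x''$ and $x$ and let $x'$ be its far end, and choose $y'$ likewise. The components of $\wh V$ are arranged in a tree. Let $V$ be the union of those on the way from $x'$ to $y'$. The others hang off $\ol V$ at single points, so (L1) holds, and $Z\cap\ol V=\emptyset$. We have thus attached one link to each cell and each pair of its gates.

Consider a sequence $K_0,\dots,K_m$ of distinct cells meeting $B(0,1/4)$, with a chosen gate between each two consecutive ones. Call $K_i$ \emph{deep} if $\bigcup_{j<i}K_j$ and $\bigcup_{j>i}K_j$ both have diameter larger than $20u$. Let $\CN_s$ be the set of links attached to a deep cell and its two chosen gates, over all such sequences.

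For (a), extract from the cells visited by $\gamma$ such a sequence from its first endpoint to its last. The deep indices form an interval. The cells before this interval have total diameter at most $21u$, and so do the cells after it. If there is no deep cell, the whole union has diameter at most $42u$.

For (b), take a sequence in which the cell $K_i$ of $N$ is deep. Switch all gates of $K_0,\dots,K_m$ except the chosen ones. The union of these cells is now bounded by a single loop, which passes once along each side of $K_i$. Between the two passages it goes around $\bigcup_{j<i}K_j$ or around $\bigcup_{j>i}K_j$. Take $U,U'$ centered near $K_i$, with radii about $4u$ and $5u$. Each passage lies in $U$, and the loop leaves $U'$ between them. So they belong to distinct chords. No other chord meets $\ol V$, by Lemma~\ref{le:behind}.
\end{proof}

We fix a measurable choice of $\CN_s$.

\subsection{Comparison with the fused pair}

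Let $\mathcal T$ be the compact family of univalent maps $\psi$ on $\h$ with $|\psi(i)|\le1$ and $|\psi'(i)|=30$. By Koebe's theorem, $\psi(\h)\supseteq B(0,10)$.

\begin{proposition}\label{pr:transfer}
Let $\mathcal S$ be a compact family of univalent maps $\varphi$ on $\D$ with $|\varphi'|\le1/s$ on $B(0,1/2)$. For each $q>0$ there is $\tau>0$ with the following property. Let $E$ be a measurable set of germs of necklaces in $B(0,3)$, and suppose that
\[
\p[\varphi(N)\in E\text{ for some }N\in\CN_s]\ge q\quad\text{for some }\varphi\in\mathcal S .
\]
Then for every $\psi\in\mathcal T$, the image of the fused pair under $\psi$ has a necklace in $E$ with probability at least $\tau$.
\end{proposition}

\begin{proof}
Otherwise there are $\varphi_n\to\varphi$, $\psi_n\to\psi$, and $E_n$ for which the hypothesis holds and the probability in the conclusion tends to $0$.

\textbf{Step 1.} \emph{Reduction to two chords.} Let $\wt\Lambda$ be as in Lemma~\ref{le:gates}. For each $N\in\CN_s$, the switch in Lemma~\ref{le:skeleton}(b) has positive conditional probability and preserves the germ of $N$. When it occurs, let $O$ be the component containing the two chords after the other chords are removed from the unexplored domain. Record the discs $U,U'$, the indices of the two chords, and a finite union $K\subseteq O$ of closed dyadic squares whose interior contains $\ol V$.

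There are countably many possible records, and nothing so far depends on $n$. So there are a finite set of records and $c>0$ with the following property. With probability at least $1-q/2$, each $N\in\CN_s$ has conditional probability at least $c$ of being switched with a record in that set. Along a subsequence, one fixed record therefore occurs together with $\varphi_n(N)\in E_n$ with probability bounded below.

For this record, condition on the exploration of $\wt\Lambda$, on the pairing, and on the other chords. By (F2), the two chords have law $\p_\bO$ for a random $\bO$. By Fatou's lemma there is a deterministic $\bO$, with $K\subseteq O\subseteq U'$, such that along a further subsequence
\[
\p_\bO[\text{the chords have a necklace $N$ in $K$ with }\varphi_n(N)\in E_n]\ge c .
\]
Note that $\varphi(O)\subseteq B(0,5)$. Since $\varphi_n(\bO)\to\varphi(\bO)$, (F3) gives an open neighborhood $\mathcal U$ of $\varphi(\bO)$ such that, for large $n$,
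\begin{equation}\label{eq:nearby}
\p_{\bO'}[\text{the chords have a necklace in }E_n]\ge c/2\qquad\text{for all }\bO'\in\mathcal U .
\end{equation}
Here the necklace can be taken in a fixed compact subset of the domains.

\textbf{Step 2.} \emph{Finding these chords in the fused pair.} Choose a smooth Jordan domain $W\Subset\h$ with marked points $a_1,a_2,b_2,b_1$ whose image under $\psi$ belongs to $\mathcal U$. Choose simple curves $\gamma_1,\gamma_2$ from $0$ to $\infty$, disjoint in $\h$, such that $\gamma_j$ meets $\ol W$ in a single crosscut from $a_j$ to $b_j$. We arrange that each of the four arcs outside $W$ runs closely along one of the four arcs of $\partial W$ before reaching its marked point, all four turning in the same direction.

With positive probability $\eta_j'$ follows $\gamma_j$ closely for both $j$. To see this, resample three times using Lemma~\ref{le:fused}(a). First make $\eta_1'$ stay near the negative axis, then make $\eta_2'$ follow $\gamma_2$, and then make $\eta_1'$ follow $\gamma_1$. Each resampling preserves the law and succeeds with positive probability.

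Reveal each curve before its first visit to $\ol W$ and after its last one. Let $\bO''$ be the unexplored component containing $W$, marked at the four tips. On the event above, this component is $W$ together with thin slivers and parts attached through narrow gaps. Carath\'eodory's kernel theorem, and Beurling's estimate for the tips, show that $\psi(\bO'')\in\mathcal U$ if the approximations are close enough. By Lemma~\ref{le:fused}(a) and reversibility, each of the two middle arcs is an SLE$_{\kappa'}$ given the other one and the revealed arcs. So their conditional law is $\p_{\bO''}$, by the uniqueness in (F2).

Since $\mathcal U$ is open, $\liminf_n\p[\psi_n(\bO'')\in\mathcal U]>0$. A necklace of the middle arcs which lies in a compact subset of $O''$ is a necklace of the fused pair, with the same germ. Hence \eqref{eq:nearby} contradicts the choice of $E_n$.
\end{proof}

\subsection{Necklaces in series}

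Fix $\beta\in(0,\alpha)$, with $\alpha$ from Lemma~\ref{le:fused}. Let $E(r,t,\tau)$ be the set of germs of necklaces $N$ in $B(0,3)$ such that $\pi_t(rN)\ge\tau$, $r|x-x'|>\cs\epsilon$, and $r|y-y'|>\cs\epsilon$.

\begin{proposition}\label{pr:series}
For each $\tau>0$ there are $c,r_0>0$ with the following property. Let $r\in[\cs\epsilon,r_0]$ be dyadic and let $t>0$. Suppose that for every $\psi\in\mathcal T$, the image of the fused pair under $\psi$ has a necklace in $E(r,t,\tau)$ with probability at least $\tau$. Then $\med\ge c\,r^{-\beta}t$.
\end{proposition}

\begin{proof}
The sets $\psi^{-1}(B(0,5))$, $\psi\in\mathcal T$, lie in one compact subset of $\h$. Fix $u$ so that the first hull of capacity at least $u$ contains this set with probability at least $1-\tau/2$.

In the setting of \eqref{eq:median}, condition on $\xi_1,\xi_2$ and run $\eta_1',\eta_2'$ to their first common point in $\ol{B(0,1/2)}$, supposing there is one. The continuation is the image of a fused pair in $\h$ under a bounded univalent map $\phi$. This map is continuous at $0$, and its law depends on neither $r$ nor $\epsilon$.

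We make $n=\lfloor r^{-\beta}\rfloor$ successive trials. At the start of trial $j$, let $f_j$ map $\h$ onto the complement of the current hull, with $0$ sent to the current common point and $f_j(w)\sim w$ at $\infty$. Put $\phi_j=\phi\circ f_j$. As long as the hull lies in $B(0,1/100)$, Koebe's distortion theorem gives $v|\phi_j'(iv)|\ge c(\phi)v^2$ for $v\le1$. Also $v|\phi_j'(iv)|\to0$ as $v\to0$, since $\phi_j$ is bounded. So for small $r$ there is $v_j\le C(\phi)\sqrt r$ with $v_j|\phi_j'(iv_j)|=30r$. Let $z_j\in r\Z^2$ be nearest to $\phi_j(iv_j)$. Then
\[
\psi_j(w)=r^{-1}\bigl(\phi_j(v_jw)-z_j\bigr)
\]
belongs to $\mathcal T$. The trial runs until the first common point at which the capacity has grown by at least $uv_j^2$. It \emph{succeeds} if the curves have by then swallowed $B(z_j,5r)$ and formed a necklace $z_j+rN$ with $N\in E(r,t,\tau)$. By Lemma~\ref{le:fused}(b), each trial succeeds with conditional probability at least $\tau/2$.

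The total capacity used is at most $C(\phi)ur(T_1+\dots+T_n)$, where the $T_j$ are independent copies of $T$. This tends to $0$ in probability as $r\to0$, because
\[
\E\bigl[(r(T_1+\dots+T_n))^\alpha\bigr]\le r^\alpha n\,\E[T^\alpha]\to0 .
\]
So with probability tending to $1$, all trials take place, all their necklaces lie in a portion of $\eta_1\cup\eta_2$ inside $B(0,3/4)$, and at least $\tau n/4$ trials succeed. The necklaces of different trials are disjoint, so their lengths are independent given the loops and curves. By \eqref{eq:pi}, with probability tending to $1$, at least $m=\lceil\tau^2n/8\rceil$ of them have length greater than $t$.

List $m$ of these in order, with marked points $(x_k',x_k,y_k,y_k')$, and put $V_k=U_{x_1',y_k'}$. A necklace found in trial $j$ lies in $B(z_j,3r)$, while everything drawn before that trial avoids $B(z_j,10r)$. The series law therefore gives
\[
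\Fd^{V_k}(x_1,y_k)\ge\Fd^{V_k}(x_1,y_{k-1})+\Fd^{V_k}(x_k,y_k).
\]
Apply compatibility, with cut points just beyond $y_{k-1}$ and just before $x_k$. The first term on the right equals $\Fd^{V_{k-1}}(x_1,y_{k-1})$, and the second is the length of the $k$th necklace. Hence $\Fd^{V_m}(x_1,y_m)\ge mt$. For small $r$, the supremum in \eqref{eq:median} is thus at least $mt$ with conditional probability greater than $1/2$.
\end{proof}

\section{Induction over scales}\label{se:induction}

In this section we turn a bound which holds with high probability into a tail bound of any polynomial order. We will apply the result twice, so we state it for general costs.

\subsection{Setup}

Fix $\zeta\in(0,1)$, and let $\Xi$ be a measurably chosen cluster of $\Gamma_\D$. A \emph{step} has a connected support in $\Xi$, two endpoints in its support, and a cost in $[0,\infty]$. A \emph{step system} with cutoff $\varrho$ is a random collection of steps with two properties.
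\begin{enumerate}[(S1)]
\item Each admissible path in $\Xi$ of diameter $d\le\varrho$ is a step of cost $d^\zeta$.
\item Given $\Gamma_\D$, the collections of steps supported in two discs with disjoint closures are independent.
\end{enumerate}

A \emph{box} is a pair $(z,r)$ with $r$ dyadic, $z\in r\Z^2$, and $B(z,16r)\subseteq\D$. For an admissible path in $\Xi\cap B(z,2r)$, take the infimum of the total costs of chains of steps in $B(z,3r)$ which join its endpoints. Let $X_{z,r}$ be the supremum of this over all such paths. Define $X^s_{z,r}$ in the same way, except that each endpoint may first be moved for free along an admissible path of diameter at most $sr$.

The loops near $z$ do not tell us which of the nearby points belong to $\Xi$. We deal with this by taking the worst case. Let $\CG_{z,r}$ be the $\sigma$-algebra generated by the strands in $B(z,4r)$. For an event $H$, let $\ol\p_{z,r}[H]$ be the smallest $\CG_{z,r}$-measurable random variable which almost surely dominates $\p[H\mid\Gamma_\D]$.

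We also take the worst case over ambient domains. For a disc $U$, let $\CF_U$ be generated by the loops not contained in $U$. Let $O_{U,z}$ be the component in (F1) that contains $z$. For a $\CG_{z,r}$-measurable $f$ with values in $[0,1]$, let $\|f\|_R$ be the least number such that, for every disc $U$,
\[
\E[f\mid\CF_U]\le\|f\|_R\quad\text{almost surely on }\{16r\le\dist(z,\partial O_{U,z})\le Rr\}.
\]
Write $\|f\|=\|f\|_\infty$. Taking $U=B(0,2)$ shows that $\E[f]\le\|f\|$.

\begin{proposition}\label{pr:induction}
Consider step systems indexed by $\epsilon$, with cutoffs $\varrho_\epsilon$. Suppose that for all $s,q\in(0,1/10)$ and $R<\infty$ there are $A',r_0>0$ such that, for small $\epsilon$,
\begin{equation}\label{eq:hyp}
\bigl\|\ol\p_{z,r}[X^s_{z,r}>A'r^\zeta]\bigr\|_R\le q\qquad\text{for all boxes with }\varrho_\epsilon/4\le r\le r_0 .
\end{equation}
Then for each $p\ge6/\zeta$ there are $A,r_0>0$ such that, for small $\epsilon$,
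\begin{equation}\label{eq:tail}
\bigl\|\ol\p_{z,r}[X_{z,r}>\lambda Ar^\zeta]\bigr\|\le\lambda^{-p}\qquad\text{for all $\lambda>0$ and all boxes with }r\le r_0 .
\end{equation}
In particular, for $r_1\le r_0$,
\begin{equation}\label{eq:all}
\p\bigl[X_{z,r}\le Ar^{\zeta/2}\text{ for all boxes with }r\le r_1\bigr]\ge1-Cr_1 .
\end{equation}
\end{proposition}

\subsection{Decoupling}

\begin{lemma}\label{le:decouple}
Let $R\ge32$ and $b>0$. Let $f$ be $\CG_{z,r}$-measurable and let $g$ be a function of the strands outside $B(z,Rr)$, both with values in $[0,1]$. On the event $\{B(z,Rr)\subseteq O_{U,z}\}$,
\[
\E[fg\mid\CF_U]\le C_b(\log R)\,\|f\|_R\,\E[g\mid\CF_U]+C_bR^{-b}.
\]
In particular, $\|f\|\le C(\log R)\|f\|_R+C/R$.
\end{lemma}

\begin{proof}
Condition on $\CF_U$, and map $O_{U,z}$ to $\D$ with $z$ sent to $0$. By Koebe's theorems, the image of $A(z,16r,Rr)$ contains $\log_2R-O(1)$ consecutive annuli $A_j$. Let $G$ be the event that no loop crosses $A(z,16r,Rr)$. Passing from $\Lambda$ to $\Lambda_j$ preserves both the law and the value of $fg$. If no loop crosses $A_j$, then $G$ occurs. Summing over $j$ in (F6) gives
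\[
\E[fg\mid\CF_U]\le C_b(\log R)\,\E[fg\mathbf 1_G\mid\CF_U]+C_bR^{-b}.
\]
Put $U'=B(z,Rr)$. Both $g$ and $G$ are $\CF_{U'}$-measurable, and on $G$ we have $\E[f\mid\CF_{U'}]\le\|f\|_R$. This proves the first claim. For the second, take $g=1$. If $O_{U,z}$ does not contain $B(z,Rr)$, use the definition of $\|f\|_R$ instead.
\end{proof}

\subsection{Proof of the tail bound}

\begin{proof}[Proof of Proposition~\ref{pr:induction}]
We will choose $A\ge4$. Then (S1) gives $X_{z,r}\le Ar^\zeta$ for $r\le\varrho_\epsilon/4$, so \eqref{eq:tail} holds at these scales. Let $r>\varrho_\epsilon/4$, and assume \eqref{eq:tail} at all smaller scales. We may suppose that $\lambda\ge1$.

\textbf{Step 1.} \emph{Large $\lambda$.} We prove \eqref{eq:tail} for $\lambda\ge\lambda_0$, where $\lambda_0$ depends only on $\kappa',\zeta,p$. Put $t=\lambda Ar^\zeta$ and $a=\zeta/8$. Let $\delta$ be dyadic with $\delta\le\lambda^{-1/12}<2\delta$. Let $w$ range over the $O(\delta^{-2})$ points of $\delta r\Z^2\cap B(z,2r+\delta r)$, and write $X_w=X_{w,\delta r}$. Joining the endpoints of a path through distinct pieces gives
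\[
X_{z,r}\le\sum_wM(w,\delta r)\,X_w .
\]
We claim that if $X_{z,r}>t$, then one of the following occurs.
\begin{enumerate}[(i)]
\item $M(w,\delta r)>\delta^{-a}$ for some $w$.
\item $X_w>\delta^{\zeta/2}t$ for some $w$.
\item $X_w>\delta^3t$ and $X_{w'}>\delta^3t$ for some $w,w'$ with $|w-w'|\ge\delta^{1-a}r$.
\end{enumerate}
Indeed, if (iii) fails then only $O(\delta^{-2a})$ of the $X_w$ exceed $\delta^3t$. If (i) and (ii) fail too, the sum is at most $C\delta^{-a}(\delta^{\zeta/2-2a}+\delta)t$. This is less than $t$ for small $\delta$.

Put $f_w=\ol\p_{w,\delta r}[X_w>\delta^{\zeta/2}t]$ and $g_w=\ol\p_{w,\delta r}[X_w>\delta^3t]$. By (S2), the conditional probability $\p[X_{z,r}>t\mid\Gamma_\D]$ is at most
\begin{equation}\label{eq:three}
\mathbf 1_{\mathrm{(i)}}+\sum_wf_w+\sum_{|w-w'|\ge\delta^{1-a}r}g_wg_{w'} .
\end{equation}
This expression is $\CG_{z,r}$-measurable, so it also bounds $\ol\p_{z,r}[X_{z,r}>t]$. The induction hypothesis at scale $\delta r$ gives
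\[
\|f_w\|\le\delta^{p\zeta/2}\lambda^{-p}\le\delta^3\lambda^{-p},\qquad \|g_w\|\le(\delta^3\lambda)^{-p}\le C\lambda^{-3p/4}.
\]
Take the expectation of \eqref{eq:three} given $\CF_U$, on the event $\{B(z,16r)\subseteq O_{U,z}\}$. We use \eqref{eq:pieces} for the first term, and Lemma~\ref{le:decouple} with $R=\delta^{-a}/2$ for the third. The result is at most
\[
C\delta\lambda^{-p}+C_b\,\delta^{-4}(\log\lambda)\,\lambda^{-3p/2}+C_b\,\delta^{ab-4}.
\]
Recall that $\delta^{-4}\le16\lambda^{1/3}$ and $p\ge6$. For a large fixed $b$ the bound is $o(\lambda^{-p})$, with constants that do not depend on $A$, $r$, or $\epsilon$. This defines $\lambda_0$.

\textbf{Step 2.} \emph{Bounded $\lambda$.} It remains to show that $\|\ol\p_{z,r}[X_{z,r}>Ar^\zeta]\|\le\lambda_0^{-p}$. For small dyadic $s$ we have
\[
X_{z,r}\le X^s_{z,r}+2\max_wX_{w,sr},
\]
where $w$ ranges over $sr\Z^2\cap B(z,2r+sr)$. By the induction hypothesis, the event that the maximum exceeds $Ar^\zeta/4$ contributes at most $Cs^{-2}(4s^\zeta)^p$. Fix $s$ so that this is at most $\lambda_0^{-p}/2$. The choice does not involve $A$.

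By Lemma~\ref{le:decouple} and \eqref{eq:hyp}, the event $\{X^s_{z,r}>A'r^\zeta\}$ contributes at most $Cq\log R+C/R$. Choose $R$ and then $q$ so that this is at most $\lambda_0^{-p}/2$. These choices determine $A'$ and $r_0$. Taking $A=\max(4,2A')$ closes the induction.

Finally, take $\lambda=r^{-\zeta/2}$ in \eqref{eq:tail}. Each of the $O(r^{-2})$ boxes of scale $r$ then fails with probability at most $r^3$. Summing over dyadic $r\le r_1$ gives \eqref{eq:all}.
\end{proof}

\section{Proof of tightness}\label{se:tight}

Call an admissible path $\gamma$ \emph{interior} if $\diam\gamma\le\dist(\gamma,\partial\D)/100$. We first bound the distance between the endpoints of an interior path. Since $\CL$ may touch $\partial\D$, we then reduce general paths to interior ones. Throughout, we fix a good approximation scheme and $0<\zeta<\min(\beta,a_0/2)$.

We will twice merge short paths. Consecutive paths of diameters $d_i\le h$ can be grouped greedily into paths of diameter at most $2h$. For any $\nu\in(0,1]$, the number of groups is at most
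\begin{equation}\label{eq:group}
1+\sum_id_i/h\le1+\sum_i(d_i/h)^\nu .
\end{equation}

\subsection{Tightness in the interior}

\begin{proposition}\label{pr:interior}
For all $\sigma,q>0$ there are $C,s_0>0$ such that the following holds with probability at least $1-q$ for small $\epsilon$. Let $V$ be a region. Let $\gamma$ be an interior path in $\Upsilon$ from $x$ to $y$, with $\diam\gamma\le s_0$ and $\dpath(x,\Upsilon\setminus\ol V)\ge\sigma$. Then
\[
\Fd^V(x,y)\le C\med\,(\diam\gamma\vee\epsilon)^{\zeta/2}.
\]
\end{proposition}

\begin{proof}
Define a step system on $\Xi=\Upsilon$ with cutoff $\varrho=\epsilon\log(1/\epsilon)$. The steps are the paths in (S1) and the links of spacing greater than $(1+\cs)\epsilon$. A link is supported on its casing, and its cost is its length divided by $\med$, plus $\varrho^\zeta$. The Markov property gives (S2).

\textbf{Step 1.} \emph{Verification of \eqref{eq:hyp}.} Fix the parameters $s,q,R$ of \eqref{eq:hyp} and condition on $\CF_U$. Write the uniformizing map $\D\to O_{U,z}$ as $z+r\varphi$, with $\varphi(0)=0$. On the event in the definition of $\|\cdot\|_R$, the map $\varphi$ lies in a compact family depending only on $R$. The maps in this family are $C_R$-bi-Lipschitz on $B(0,1/2)$. By Schwarz's lemma, $\varphi^{-1}(B(0,4))\subseteq B(0,1/4)$.

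Pull back the loops to $\D$, and let $\CN=\CN_{s/C_R}$. Choose $n$ so that $|\CN|\le n$ with probability at least $1-q/4$. Since $r/\epsilon\ge\frac14\log(1/\epsilon)$, for small $\epsilon$ all the images $z+r\varphi(N)$ have spacing greater than $(1+\cs)\epsilon$ with probability at least $1-q/4$.

Put $t=r^\zeta\med$. Suppose that, with probability at least $q/4$, some $\varphi(N)$ belongs to $E(r,t,q/(4n))$. Propositions~\ref{pr:transfer} and~\ref{pr:series} then give $\med\ge c\,r^{\zeta-\beta}\med$. This is false for $r\le r_0$ if $r_0$ is small. So there is an event $G$ of conditional probability at least $1-3q/4$ on which the two properties above hold, and every image link in $B(z,3r)$ has $\pi_t<q/(4n)$.

Let $\Gamma_\D'$ be a copy of $\Gamma_\D$, conditionally independent of it given $\CG_{z,r}$, and sample its own metrics. It has the same links in $B(z,3r)$, with the same germs. On $G$, by \eqref{eq:pi}, the image links in $B(z,3r)$ which lie in its gasket all have length at most $t$, except with conditional probability $q/4$. Each of them then costs at most $r^\zeta+\varrho^\zeta\le5r^\zeta$. By Lemma~\ref{le:skeleton}(a), the copy then has $X^s_{z,r}\le5nr^\zeta$. This bound on the conditional probability holds for almost every $\Gamma_\D'$ with the given strands in $B(z,4r)$. Hence
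\[
\ol\p_{z,r}[X^s_{z,r}>5nr^\zeta]\le\mathbf 1_{G^c}+q/4,
\]
which proves \eqref{eq:hyp}.

\textbf{Step 2.} \emph{From costs to distances.} Let $r_1<\sigma/100$ be small, put $s_0=r_1/2$, and let $r'\in[\epsilon/32,\epsilon/16)$ be dyadic. We work on the intersection of three events: the one in \eqref{eq:all}, the event \eqref{eq:micro} with $\sigma/2$ in place of $\sigma$, and the event that $M(w,r')\le\epsilon^{-a_0/4}$ for all boxes $(w,r')$. By \eqref{eq:pieces}, the intersection has probability at least $1-q$ for small $r_1$ and $\epsilon$.

If $\diam\gamma<\epsilon$, the claim follows from \eqref{eq:micro}. Otherwise there is a box $(z,r)$ with $\diam\gamma\le r<2\diam\gamma$ and $\gamma\subseteq B(z,2r)$. Take a chain of steps in $B(z,3r)$ from $x$ to $y$, of cost at most $2Ar^{\zeta/2}$. Its supports are within $\dpath$-distance $6r$ of $x$, so they lie in $\ol V$. As $\ol V$ is simply connected, $V$ contains the region $\wh V$ of every link in the chain.

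Consider an admissible path in the union of the supports, of diameter at most $2\varrho$. It is covered by $O(\log^2(1/\epsilon))$ discs $B(w,r')$. Each piece of such a disc has $\dpath$-diameter less than $\epsilon$. So the $\Fd^V$-distance between the endpoints of the path is at most
\begin{equation}\label{eq:bridge}
C\log^2(1/\epsilon)\,\epsilon^{-a_0/4}\,\ac\le\varrho^\zeta\med .
\end{equation}

For a link in the chain, apply case (i) of monotonicity to pass from its necklace to $\wh V$. Then apply case (ii), with the set $Z$, to pass from $\wh V$ to $V$. This is allowed by (L1), (L2), and the bound on the spacing. The four displacements of endpoints are paid for by \eqref{eq:bridge}. So the $\Fd^V$-distance across the link is at most its length plus $4\varrho^\zeta\med$.

For each run of short paths between links, use \eqref{eq:group} with $h=\varrho$ and $\nu=\zeta$, and then \eqref{eq:bridge}. The distance across the run, divided by $\med$, is at most its cost plus $\varrho^\zeta$. Adding up,
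\[
\med^{-1}\Fd^V(x,y)\le5\cdot2Ar^{\zeta/2}+\varrho^\zeta\le C(\diam\gamma)^{\zeta/2}.\qedhere
\]
\end{proof}

\subsection{Tightness at the boundary}

The next lemma does not involve the metrics. To prove it, we realize $\partial\D$ as part of a loop of a larger CLE and apply Proposition~\ref{pr:induction} again.

\begin{lemma}\label{le:boundary}
The space $(\Upsilon,\dpath)$ is almost surely compact. For all $\nu,\tau\in(0,1)$ there is $s>0$ such that the following holds with probability at least $1-\tau$ for every small $h>0$. Any $x,y\in\Upsilon$ with $\dpath(x,y)<s$ are joined by a chain of admissible paths $\gamma_i$, each interior or of diameter at most $h$, with $\sum_i(\diam\gamma_i)^\nu\le\tau$.
\end{lemma}

\begin{proof}
Let $O$ be the component of $D$ containing $0$. Let $\Xi$ be the cluster just inside the outermost loop in $O$ that surrounds $0$. Let $g\colon O\to\D$ be conformal with $g(0)=0$. Then $g(\Xi)$ is a copy of $\Upsilon$ which is independent of $O$, and we prove the lemma for this copy.

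Take as steps the admissible paths $\gamma$ in $\Xi$ with $\diam\gamma\le\varrho$ or $\diam\gamma\le10^{-4}\dist(\gamma,\CL)$, at cost $(\diam\gamma)^{\nu/2}$. This is a step system with exponent $\nu/2$.

We check \eqref{eq:hyp}, uniformly in $\varrho$. Let $\varphi$, $\CN$, and $\Gamma_\D'$ be as in Step~1 above. For $N\in\CN$, let $U'$ be the disc from Lemma~\ref{le:skeleton}(b). Consider the maximal strands in $U'$ which miss $\ol V$ and either reach $\partial U'$ or are loops surrounding $\ol V$. By local finiteness, these strands and $\partial U'$ are at some distance $d_N>0$ from $\ol V$.

Suppose that the image of $N$ lies in $B(z,3r)$ and in the cluster $\Xi$ of $\Gamma_\D'$. The loop $\CL$ of $\Gamma_\D'$ surrounds this image. It also misses it, by Lemma~\ref{le:behind}, because another loop lies between them. So their distance is at least $d_Nr/C_R$. Divide one of the arcs of $N$ from $x$ to $y$ into $n_N$ subarcs of diameter at most $10^{-4}d_N/C_R^2$. The images of these subarcs are steps. By Lemma~\ref{le:skeleton}(a), the copy satisfies $X^s_{z,r}\le(6r)^{\nu/2}\sum_{N\in\CN}n_N$. The sum is finite, and its law depends only on $s$ and $R$. This proves \eqref{eq:hyp}, so \eqref{eq:all} holds.

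Fix $u>0$ such that $\{B(0,u)\subseteq O\subseteq B(0,1-u)\}$ has positive probability, and condition on this event. By Beurling's estimate, $\diam g(\gamma)\le C(\diam\gamma)^{1/2}$ for admissible paths $\gamma$ in $\Xi$. Since $\Xi$ has finitely many pieces at each scale, it is compact, and hence so is $g(\Xi)$.

Take $\varrho=(h/C)^2$. Steps of the first kind are then mapped to paths of diameter at most $h$. By Koebe's distortion theorem, steps of the second kind are mapped to interior paths. Finally, $g^{-1}$ is uniformly continuous because $\partial O$ is a curve. So, given $r_1$, we can choose $s$ such that with high probability every path of diameter less than $s$ has a preimage of diameter less than $r_1$. On the event in \eqref{eq:all} we obtain a chain with $\sum_i(\diam\gamma_i)^\nu\le CAr_1^{\nu/4}$. Taking $r_1$ small completes the proof.
\end{proof}

\subsection{Proof of the main theorem}

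\begin{proof}[Proof of Theorem~\ref{th:main}]
(a) We work on the events of Proposition~\ref{pr:interior} and of \eqref{eq:micro}, with $\sigma/2$ in place of $\sigma$ and $q/2$ in place of $q$. We also work on the event of Lemma~\ref{le:boundary}, with $\nu=\zeta/2$, $h=\epsilon/3$, and a small $\tau<\min(s_0,\sigma/2,q/4)$.

Let $(\gamma_i)$ be the chain from $x$ to $y$ given by that lemma. The diameters sum to at most $\tau$, so the chain stays at $\dpath$-distance at least $\sigma/2$ from $\Upsilon\setminus\ol V$. The paths of diameter greater than $h$ are interior. By Proposition~\ref{pr:interior}, they contribute at most $C\tau\med$ to $\Fd^V(x,y)$. There are at most $\tau h^{-\nu}$ of them. By \eqref{eq:group}, the runs between them can be grouped into at most $1+2\tau h^{-\nu}$ paths of diameter less than $\epsilon$. Each of these contributes at most $\ac\le h^\nu\med$. Therefore
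\[
\med^{-1}\Fd^V(x,y)\le(C+2)\tau+h^\nu,
\]
which is less than $q$ for small $\tau$ and $\epsilon$.

(b) Fix $q>0$ and write $F_\epsilon=\med^{-1}\Fd^V$ on $K^2$. The law of $(V,U,K)$ does not depend on $\epsilon$. So, outside an event of small probability, $\dpath(U,\Upsilon\setminus\ol V)$ is at least a fixed $\sigma>0$, and $K$ lies in a fixed Gromov--Hausdorff compact set.

For each $s>0$, the space $K$ has a finite $s$-net whose points are joined by paths in $U$. Hence any two points of $K$ are joined by a chain of $s$-close points of $U$, whose size is bounded by a finite random variable that does not depend on $\epsilon$. By (a), there is a constant $B$ such that $F_\epsilon\le B$ with high probability for small $\epsilon$.

Now apply (a) with $2^{-k}q$ in place of $q$, for $k\ge2$, and use the triangle inequality. We obtain a concave modulus of continuity $\omega$ with the following property. For each $\tau>0$ and all small $\epsilon$, with probability at least $1-q$, the preceding statements hold and
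\[
|F_\epsilon(v)-F_\epsilon(w)|\le\omega\bigl(\dpath^U(v,w)\bigr)+\tau\qquad\text{for all }v,w\in K^2 .
\]
On this event, $F_\epsilon$ is within $\tau$ of the function $v\mapsto\inf_w\{F_\epsilon(w)+\omega(\dpath^U(v,w))\}$. This function is bounded by $B$ and has modulus $\omega$. By the Arzel\`a--Ascoli theorem, the spaces in a Gromov--Hausdorff compact set, equipped with such functions, form a compact set in the GHf topology. This set does not depend on $\tau$, which proves tightness.
\end{proof}

\end{document}
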